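\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}
\newcommand{\head}[1]{\bigskip\noindent\underline{\it #1}~:~}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.3in}
\begin{center}
{\LARGE \bf Exact $R$ Parity and the Minimal\\[4pt]
Gauged Dark Left-Right Model\\}
\end{center}
\vspace{0.6in}
\begin{abstract}
In the dark left-right model, the $SU(2)_R$ partner $n_R$ of the right-handed
electron is a dark-matter fermion (scotino), stabilized by an $R$ parity which
is imposed by hand.  We show that such a parity is free of anomalies if and
only if the $R$-even members of the right-handed doublets have an even total
electric charge.  In the original model this total is 3, so its $R$ parity
cannot be the remnant of a gauge symmetry broken at a higher scale.  We then
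construct a renormalizable model with Majorana scotinos in which $R$ parity is
an exact remnant of gauged $B-L$.  It has 10 Weyl fermions beyond the standard
model, compared with 51 in a recent gauge theory of this kind.  Its only new
charged fermions are two Dirac leptons, of charges $-1$ and $-2$, and we prove
that this is the unique minimum among models built from $SU(2)_R$ singlets and
doublets.  We also identify and gauge the only family-universal version with
quark doublets and no further light leptons.  In both models the lightest
scotino can be thermal dark matter.
\end{abstract}

\newpage
\baselineskip 18pt

\head{Introduction}
Left-right models in which $e_R$ is paired with a neutral fermion $n_R$,
unrelated to the neutrino, date from 1987 \cite{alrm}.  In 2009, Khalil, Lee,
and Ma \cite{klm} turned $n_R$ into dark matter.  Their dark left-right model
(DLRM) has the $SU(2)_R$ doublets $(n,e)_R$ and $(u,h)_R$, together with a
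global $U(1)_S$ which leaves an $R$ parity unbroken.  The Majorana scotino $n$,
the exotic quark $h$, and $W_R^\pm$ are odd.  Later versions \cite{klm2,frank}
use the same doublets.

A global symmetry is weak protection for dark matter.  One $R$-odd operator of
dimension five, suppressed by the Planck mass, reduces the lifetime of a
TeV scotino to some $10^4$~s.  The known remedy is to obtain the parity from a
gauge symmetry \cite{kw,martin}, and three earlier constructions come closest
to doing so.  Kownacki {\it et al.}~\cite{kmppz} gauged $U(1)_S$ with 35 Weyl
fermions beyond the standard model (SM).  The remnant acting on $n$ is then a
$Z_3$, the scotino is a Dirac fermion, and they found it to be excluded as
dark matter.  Dong and Huong \cite{dh} obtained a dark parity by enlarging
$SU(2)_R$ to $SU(3)_R$, with three exotic quark flavors and tree-level
flavor-changing neutral currents (FCNC) among the ordinary quarks.  Very
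recently, Merabet {\it et al.}~\cite{merabet} obtained a gauged parity and a
Majorana scotino by giving every right-handed fermion a dark partner.  This
takes 51 new Weyl fermions, of which 42 are charged.

In this paper we find when the parity can be exact, and how little is needed.
The condition is a sum rule on electric charges.  The DLRM violates it, which
explains the $Z_3$ of Ref.~\cite{kmppz}.  Its smallest solution has 10 new
Weyl fermions, of which 4 are charged.  The method is that of discrete gauge
anomalies \cite{ir}.  To our knowledge, the sum rule, its consequence for the
DLRM, and the two gauge theories below are new.  The light spectrum of the
second theory was listed, with a global symmetry, by Ma \cite{variants}.

\head{Model}
Let $G = SU(3)_C \times SU(2)_L \times SU(2)_R \times U(1)_X$.  We gauge
$G \times U(1)_F$ and impose no other symmetry.  Define
\be
Y = T_{3R} + X, \qquad Q = T_{3L} + Y, \qquad B-L = T_{3R} + F .
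\ee
On the fields shared with Ref.~\cite{klm}, $F$ is baryon number minus $S$.
The fermions are given in Table~1.  The quarks are those of the SM.

\begin{table}[htb]
\caption{Fermions of the minimal model.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Fermion & Copies & $G$ & $F$ & $B-L$ \\
\hline
$Q_L=(u,d)_L$ & 3 & $(3,2,1,1/6)$ & $1/3$ & $1/3$ \\
$u_R$ & 3 & $(3,1,1,2/3)$ & $1/3$ & $1/3$ \\
$d_R$ & 3 & $(3,1,1,-1/3)$ & $1/3$ & $1/3$ \\
\hline
$\psi_L=(\nu,e)_L$ & 3 & $(1,2,1,-1/2)$ & $-1$ & $-1$ \\
$\psi_R=(n,e)_R$ & 3 & $(1,1,2,-1/2)$ & $-1/2$ & $(0,-1)$ \\
$\nu_R$ & 3 & $(1,1,1,0)$ & $-1$ & $-1$ \\
\hline
$\xi_L=(E^-,E^{--})_L$ & 1 & $(1,1,2,-3/2)$ & $-3/2$ & $(-1,-2)$ \\
$E^-_R$ & 1 & $(1,1,1,-1)$ & $-1$ & $-1$ \\
$E^{--}_R$ & 1 & $(1,1,1,-2)$ & $-2$ & $-2$ \\
\hline
\end{tabular}
\end{center}
\end{table}

The scalars, given in Table~2, are those of the DLRM, except that a singlet
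$\sigma$ replaces the $SU(2)_L$ triplet.  In components,
\be
\Phi = \begin{pmatrix}\phi_1^0 & \phi_2^+ \\ \phi_1^- & \phi_2^0\end{pmatrix},
\quad
\Phi_{L,R} = \begin{pmatrix}\phi_{L,R}^+ \\ \phi_{L,R}^0\end{pmatrix},
\quad
\Delta_R = \begin{pmatrix}\Delta_R^+/\sqrt2 & \Delta_R^{++} \\
\Delta_R^0 & -\Delta_R^+/\sqrt2\end{pmatrix},
\ee
with $\tilde\Phi = \sigma_2\Phi^*\sigma_2$ and
$\tilde\Phi_{L,R} = i\sigma_2\Phi_{L,R}^*$.

\begin{table}[htb]
\caption{Scalars and their vacuum expectation values.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Scalar & $G$ & $F$ & Vacuum \\
\hline
$\Phi$ & $(1,2,2,0)$ & $-1/2$ &
$\langle\phi_1^0\rangle=0$, $\langle\phi_2^0\rangle=v_2$ \\
$\Phi_L$ & $(1,2,1,1/2)$ & $0$ & $\langle\phi_L^0\rangle=v_3$ \\
$\Phi_R$ & $(1,1,2,1/2)$ & $1/2$ & $\langle\phi_R^0\rangle=v_4$ \\
$\Delta_R$ & $(1,1,3,1)$ & $1$ & $\langle\Delta_R^0\rangle=v_6$ \\
$\sigma$ & $(1,1,1,0)$ & $2$ & $\langle\sigma\rangle=v_\sigma$ \\
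\hline
\end{tabular}
\end{center}
\end{table}

Gauge invariance allows the Yukawa terms
\begin{align}
&\overline Q_L\tilde\Phi_L u_R,\quad \overline Q_L\Phi_L d_R,\quad
\overline\xi_L\tilde\Phi_R E_R^-,\quad \overline\xi_L\Phi_R E_R^{--},
\label{y1}\\
&\overline\psi_L\Phi\psi_R,\quad \psi_R\psi_R\Delta_R,\quad
\overline\psi_L\tilde\Phi_L\nu_R,\quad \sigma\nu_R\nu_R,
\label{y2}\\
&\overline\psi_L\Phi_L E_R^-,\quad \overline\xi_L\Delta_R^\dagger\psi_R ,
\label{y3}
\end{align}
and it forbids $\overline\psi_L\tilde\Phi\psi_R$.  Thus the quarks get their
masses from $v_3$, the charged leptons from $v_2$, the $E$ leptons from $v_4$,
and the scotinos from $v_6$.  The neutrinos get seesaw masses.  We take
$v_\sigma \gg v_{4,6} \gg v_{2,3}$.

Quark FCNC are absent at tree level.  The terms (\ref{y3}) mix $E^-$ with the
ordinary leptons and allow it to decay.  They must be small enough to respect
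limits on lepton flavor violation.  This is technically natural, because they
are the only terms which break a separate $E$ number.  As in the DLRM
\cite{klm2}, the lepton flavor violation mediated by $\Delta_R^{++}$ must also
be kept small.

The fields $\phi_2^0$, $\phi_L^0$, $\phi_R^0$, and $\Delta_R^0$ all have
$B-L=0$, while $\sigma$ has $B-L=2$.  The gauge transformation
$\exp[3\pi i(B-L)]$ is therefore unbroken.  Combined with a rotation by
$2\pi$, it gives
\be
R = (-1)^{3(B-L)+2j},
\ee
where $j$ is the spin.  All known particles are even, whereas $n$ and
$W_R^\pm$ are odd.  This is the parity of Ref.~\cite{klm}.  It is now a gauge
symmetry, which no operator of any dimension can violate, provided that the
theory is free of anomalies.

\head{Anomaly cancellation}
We give an argument which also covers our second model.  Let $\Tr$ be the sum
over left-handed minus right-handed fermions, and write $T=T_{3R}$ and
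$b=B-L$.  Since $X$ and $F$ commute with $SU(2)_R$, all traces odd in $T$
vanish.  With $a_X=\Tr XT^2$ and $a_F=\Tr FT^2$,
\begin{align}
\Tr Y^3 &= \Tr X^3+3a_X, & \Tr Y^2b &= \Tr X^2F+2a_X+a_F, \nonumber\\
\Tr b^3 &= \Tr F^3+3a_F, & \Tr Yb^2 &= \Tr XF^2+a_X+2a_F. \label{cubic}
\end{align}
The mixed anomalies of $X$ and $F$ with $SU(3)_C$, $SU(2)_L$, and gravity
equal those of $Y$ and $b$, respectively.

Suppose that under the SM group and $U(1)_{B-L}$ the spectrum consists of
three ordinary families with $\nu_R$, plus states which are vectorlike or
neutral.  Then all anomalies of $Y$ and $b$ vanish, and only $a_X=a_F=0$
remains to be imposed.  Give each $SU(2)_R$ doublet the sign $\epsilon_i=+1$
if it is right-handed and $\epsilon_i=-1$ if it is left-handed, counting each
color separately.  The two conditions are
\be
\sum_i\epsilon_iX_i=0, \qquad k\equiv\sum_i\epsilon_iF_i=0 . \label{cond}
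\ee
In addition, each $SU(2)$ must have an even number of doublets \cite{witten}.

In Table~1, $n_R$ is neutral under the SM group and $B-L$, and the $E$ leptons
are vectorlike.  Both sums in Eq.~(\ref{cond}) equal $3(-1/2)+3/2=0$.  There
are 12 doublets of $SU(2)_L$ and 4 of $SU(2)_R$.  Hence the model is free of
anomalies.

\head{Sum rule}
Consider now any model whose gauge group contains $G$, and in which
\begin{itemize}
\item[(a)] the only fermions charged under $SU(2)_L$ are the three $Q_L$ and
$\psi_L$, and these are $SU(2)_R$ singlets;
\item[(b)] all fermions are singlets or doublets of $SU(2)_R$, and the
doublets include three $(n,e)_R$;
\item[(c)] all fermions with color or electric charge are massive.
\end{itemize}
This class contains the models of
Refs.~\cite{klm,klm2,frank,kmppz,merabet}.  It does not contain the $E_6$
version \cite{alrm}, which has bidoublet fermions.

Let $P$ be an unbroken internal symmetry which commutes with the SM gauge
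group and multiplies $W_R^+$ by $\eta=e^{i\alpha}$.  Then
$g=Pe^{-i\alpha T_{3R}}$ commutes with $G$, and it differs from $P$ by a gauge
transformation.  Choose one member of each $SU(2)_R$ doublet, with $P$
eigenvalue $p_i$, isospin $T_{3R}=t_i$, and charge $Q_i=t_i+X_i$.  On this
doublet, $g=p_ie^{-i\alpha t_i}$.  Each doublet has one zero mode in an
$SU(2)_R$ instanton, so the instanton vertex \cite{thooft} acquires the phase
\be
A_R=\eta^{-K}\prod_i p_i^{\,\epsilon_i}, \qquad
K\equiv\sum_i\epsilon_it_i=\sum_i\epsilon_iQ_i . \label{AR}
\ee
The last equality follows from $\sum_i\epsilon_iX_i=0$, which is needed for
$G$ itself to be consistent.  The number of doublets is even, so $K$ is an
integer.  An exact symmetry must have $A_R=1$.

Now let $P$ be an $R$ parity, meaning a $Z_2$ under which the known particles
are even and $W_R$ is odd.  Each doublet has exactly one even member.
Choosing that member gives $p_i=1$ and $A_R=(-1)^K$.  The instantons of
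$SU(2)_L$ and $SU(3)_C$ conserve $R$, by (a) and (c) respectively.  We have
thus shown:

\medskip\noindent
{\bf Result 1.} {\it $R$ parity is conserved by all instantons of $G$ if and
only if $K$ is even.  Here $K$ is the total electric charge of the $R$-even
members of the right-handed $SU(2)_R$ doublets, minus that of the left-handed
ones.}
\medskip

Heavy fermions cannot change this conclusion.  Suppose that additional
fermions, in any representation, have masses invariant under $G$ and $P$.
Write them as left-handed fields in $\bigoplus_J V_J\otimes M_J$, where $V_J$
has isospin $J$.  Each $V_J$ has $I_J=2\sum_{m=-J}^Jm^2$ zero modes, so their
contribution to the phase is $\prod_J(\det g|_{M_J})^{-I_J}$.  The mass term
is a nondegenerate form on $M_J$ which $g$ preserves.  For half-integer $J$
this form is antisymmetric, so the determinant is 1.  For integer $J$ it is
symmetric, so the determinant is $\pm1$, and $I_J$ is even.  In either case
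the contribution is 1.  The same holds for $SU(2)_L$.  A Green--Schwarz axion
does not help either, since it would have to shift under $P$ and so break $P$
spontaneously.

\head{Consequence for the DLRM}
The doublets $(u,h)_R$ and $(n,e)_R$ give $K=9(2/3)-3=3$, so $R$ is anomalous.
This can be seen directly.  The instanton vertex is a product of three
factors such as $uuhe$ or $uhhn$, each of which is $R$-odd.  Its amplitude,
proportional to $e^{-8\pi^2/g_R^2}$, is negligible, as in other models of dark
matter decaying through instantons \cite{cep}.  What matters is that $R$
cannot come from a gauge symmetry broken at a higher scale.

No other symmetry can take its place.  An unbroken $P$ commutes with the
masses of the known fermions.  These are nondegenerate, and the two mixing
matrices have no vanishing entries.  Hence $P$ multiplies all ordinary quarks
by one phase $\beta$ and all ordinary leptons by one phase $\lambda$.  The
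$SU(2)_L$ instantons require $\lambda^3\beta^9=1$.  Choosing $u_R$ and $e_R$
in Eq.~(\ref{AR}) then gives $A_R=\lambda^3\beta^9\eta^{-3}=\eta^{-3}$, so
that $\eta^3=1$.

The scotino has the phase $\lambda\eta$, and a Majorana mass requires
$(\lambda\eta)^2=1$.  If the neutrinos are also Majorana, as in
Ref.~\cite{klm}, then $\lambda^2=1$ and so $\eta=1$.  In that case $n$ and
$\nu$ transform identically.  If the neutrinos are Dirac, we still have
$\lambda^3=(\lambda\eta)^3=\lambda\eta$, so $n\to\nu\nu\nu$ is allowed.  The
scalar sector has played no role in this argument.

\medskip\noindent
{\bf Result 2.} {\it Let three $(u,h)_R$ and three $(n,e)_R$ be the only
$SU(2)_R$ nonsinglet fermions without $G$- and $P$-invariant masses, in a
model whose light spectrum obeys (a)--(c).  Then an exact symmetry acts on
$W_R$ at most as $Z_3$, and none forbids the decay of a Majorana scotino
heavier than three neutrinos.}
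\medskip

\noindent The $Z_3$ and the Dirac scotino of Ref.~\cite{kmppz} are therefore
forced by the choice of doublets.

\head{Minimality}
In Table~1, $K=-3-(-1)=-2$.  No smaller solution exists.

\medskip\noindent
{\bf Result 3.} {\it A model obeying (a)--(c) with an exact $R$ parity has at
least four new Weyl fermions with color or electric charge.  If it has exactly
four, they are the $\xi_L$, $E_R^-$, and $E_R^{--}$ of Table~1, with $E^-$
even and $E^{--}$ odd.}
\medskip

To prove this, assume that there are at most four.  A massive colored fermion
needs at least six Weyl components, so no new fermion is colored.  No ordinary
quark can then lie in an $SU(2)_R$ doublet, because its partner would be odd,
and hence new and colored.

Write all doublets other than the three $\psi_R$ as left-handed fields.  Their
$X$ charges sum to $-3/2$, and their number is odd.  Each has at least one
charged member, which is a new fermion.  So there are either one or three of
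them.  A doublet has only one charged member precisely when $X=\pm1/2$.

Suppose there are three.  If each has one charged member, then all have
$X=-1/2$.  Their three states of charge $-1$ need three mass partners, which
makes six.  Otherwise two doublets have $X=\pm1/2$, and the third has two
charged members, so that its $X$ is $-3/2$ or $-5/2$.  These doublets already
contain four charged states, and the state of charge $-2$ has no mass partner.
Both cases are excluded.

There is thus one doublet, with $X=-3/2$.  Its members have charges $-1$ and
$-2$, and they need two right-handed singlets as mass partners.  Finally,
$K=-2$ if $E^-$ is the even member, and $K=-1$ if $E^{--}$ is.  Result~1
selects the first choice, which completes the proof.

\head{Quark doublets}
One may prefer to keep the left-right structure of the quarks, and with it the
automatic absence of tree-level FCNC for both quarks and leptons
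\cite{gw}.  Suppose that the families are alike, and that every doublet other
than $\psi_R$ contains one ordinary right-handed quark and an odd partner.  A
doublet containing $u_R$ has $X=1/6$ or $7/6$.  One containing $d_R$ has
$X=1/6$ or $-5/6$.  By Eq.~(\ref{cond}), the values which occur in one family
must sum to $1/6$.  The only solutions are $(u,h)_R$ alone, which is the DLRM,
and $(f,d)_R$ alone, where $f$ has charge $2/3$.

The second spectrum appears as an exotic variant in Ref.~\cite{variants}.  It
has $K=9(-1/3)-3=-6$, so it is the only one of the two which can have an exact
$R$ parity.  We now show that it does.  Take the scalars of Table~2 and three
copies of the fermions of Table~3.

\begin{table}[htb]
\caption{One family of the model with quark doublets.  The fields $Q_L$,
$u_R$, $\psi_L$, $\psi_R$, and $\nu_R$ are as in Table~1.  The fields below
the line have masses of order $v_\sigma$.}
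\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Fermion & $G$ & $F$ & $B-L$ \\
\hline
$Q_R=(f,d)_R$ & $(3,1,2,1/6)$ & $5/6$ & $(4/3,1/3)$ \\
$f_L$ & $(3,1,1,2/3)$ & $4/3$ & $4/3$ \\
\hline
$\chi_L$ & $(1,1,2,-1/2)$ & $3/2$ & $(2,1)$ \\
$\chi_R$ & $(1,1,2,-1/2)$ & $-1/2$ & $(0,-1)$ \\
$\zeta_L^-,\ \zeta_R^-$ & $(1,1,1,-1)$ & $-1,\ 1$ & $-1,\ 1$ \\
$\zeta_L^0,\ \zeta_R^0$ & $(1,1,1,0)$ & $0,\ 2$ & $0,\ 2$ \\
\hline
\end{tabular}
\end{center}
\end{table}

Under the SM group and $B-L$, the quark $f$ is vectorlike.  The two members of
$\chi_L$ pair with $\zeta_R^0$ and $\zeta_R^-$, and the charged member of
$\chi_R$ pairs with $\zeta_L^-$.  The remaining new states, apart from
$\nu_R$, are neutral.  Equation~(\ref{cond}) therefore applies.  For each
family, summing over $Q_R$, $\psi_R$, $\chi_R$, and $\chi_L$,
\be
\sum\epsilon_iX_i=\tfrac12-\tfrac12-\tfrac12+\tfrac12=0, \qquad
\sum\epsilon_iF_i=\tfrac52-\tfrac12-\tfrac12-\tfrac32=0 .
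\ee
There are 18 doublets of $SU(2)_R$ in all, so every anomaly cancels.

The terms $\sigma\overline\chi_L\chi_R$, $\sigma\overline{\zeta^-_R}\zeta^-_L$,
and $\sigma\overline{\zeta^0_R}\zeta^0_L$ give masses to all the additional
leptons without breaking $G$, as in models of gauged lepton number \cite{dfw}.
These leptons decay through $\overline\psi_L\Phi\chi_R$,
$\overline\psi_R\Phi_R\zeta_L^-$, and $\overline\psi_R\tilde\Phi_R\zeta_L^0$,
and they decouple for $v_\sigma\gg v_4$.  The light leptons have the couplings
(\ref{y2}), and the quarks have only
\be
\overline Q_L\tilde\Phi_Lu_R,\qquad \overline Q_L\Phi Q_R,\qquad
\overline Q_R\tilde\Phi_Rf_L .
\ee
Each type of charged fermion receives its mass from a single scalar.
Tree-level FCNC are thus absent for quarks, and they vanish for leptons as
$v_4/v_\sigma\to0$.

\medskip\noindent
{\bf Result 4.} {\it Among the family-universal assignments of quark doublets
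described above, only $(f,d)_R$ admits an exact $R$ parity.  It is the
low-energy limit of a renormalizable gauge theory, and it has the same number
of light fermions as the DLRM.}
\medskip

If family universality is dropped, $N_u$ doublets $(u,h)_R$ and $3-N_u$
doublets $(f,d)_R$ give $K=3N_u-6$.  The only other even value occurs for
$N_u=2$.  This is the pattern contained in the $SU(3)_R$ model of
Ref.~\cite{dh}.  Table~4 collects the cases.

\begin{table}[htb]
\caption{The sum rule.  $N_c$ counts the new charged Weyl fermions whose
masses require the breaking of $SU(2)_R$.}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Doublets besides three $(n,e)_R$ & $K$ & Exact $R$ & $N_c$ \\
\hline
three $(u,h)_R$ \cite{klm,klm2,frank,kmppz} & $3$ & no & 18 \\
two $(u,h)_R$ and one $(f,d)_R$, as in \cite{dh} & $0$ & yes & 18 \\
partners for all $u_R$, $d_R$, $\nu_R$ \cite{merabet} & $0$ & yes & 42 \\
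three $(f,d)_R$, Table~3 & $-6$ & yes & 18 \\
one $(E^-,E^{--})_L$, Table~1 & $-2$ & yes & 4 \\
\hline
\end{tabular}
\end{center}
\end{table}

\head{Higgs structure}
The two models have the same scalar potential.  We show that the vacuum of
Table~2 is its global minimum at tree level on an open set of couplings.
With $\|A\|^2={\rm tr}\,A^\dagger A$, consider
\begin{align}
V_0={}&\lambda_L(\Phi_L^\dagger\Phi_L-v_3^2)^2
+\lambda_R(\Phi_R^\dagger\Phi_R-v_4^2)^2
+\lambda_\sigma(|\sigma|^2-v_\sigma^2)^2 \nonumber\\
&+m_1^2\Big\|\Phi-\frac{v_2}{v_3v_4}\Phi_L\Phi_R^\dagger\Big\|^2
+m_2^2\Big\|\Delta_R-\frac{v_6}{v_4^2}\Phi_R\tilde\Phi_R^\dagger\Big\|^2
\nonumber\\
&+\lambda_\Phi(\|\Phi\|^2-v_2^2)^2+\lambda_\Delta(\|\Delta_R\|^2-v_6^2)^2,
\end{align}
where all coefficients are positive.  This potential is gauge invariant,
renormalizable, and nonnegative.  It vanishes exactly when $\Phi_L$, $\Phi_R$,
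and $\sigma$ have lengths $v_3$, $v_4$, and $v_\sigma$, and $\Phi$ and
$\Delta_R$ are fixed by the second line.  The third line then vanishes
automatically.

The zeros form $S^3\times S^3\times S^1$, which is a single gauge orbit
through the vacuum of Table~2.  The first two lines impose $3+8+6=17$
independent conditions on 24 real fields.  The Hessian is therefore positive
in all directions normal to the orbit, and the only massless scalars are the
seven eaten by gauge bosons.

Now add all other invariant terms of dimension at most four, with sufficiently
small coefficients.  The quartic part of $V_0$ is strictly positive away from
the origin, so every global minimum stays close to the original orbit.  It can
then be gauge-rotated into the normal slice through the original vacuum.  Near
that vacuum the potential is strictly convex on the slice, and so it has only
one minimum there.  The slice and the potential are both invariant under
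$U(1)_{em}$ and $R$, so this minimum is invariant as well.  In particular,
$\langle\phi_1^0\rangle=0$.  We do not attempt to explain the hierarchy among
the vacuum expectation values.

\head{Gauge sector}
The $U(1)_F$ boson decouples together with $\sigma$, and the remaining gauge
bosons are those of Ref.~\cite{klm}.  Because of $R$ parity, $W_R$ and $W_L$
do not mix.  For $g_R=g_L$ and $x=\sin^2\theta_W$, to leading order in
$v_{2,3}/v_4$,
\be
M_{W_R}^2=\frac{e^2}{2x}(v_4^2+2v_6^2), \qquad
M_{Z'}^2=\frac{e^2(1-x)}{2x(1-2x)}(v_4^2+4v_6^2).
\ee
The $Z'$ couples to a fermion with strength $g'q$, where
\be
g'^2=\frac{e^2}{x(1-x)(1-2x)}, \qquad q=(1-x)T_{3R}-xY .
\ee
For $x=0.23$ and $e^2=4\pi/128$, we have $g'^2=1.03$.  The values of $q$ for
$Q_L$, $u_R$, $\psi_L$, $e_R$, and $n_R$ are $-0.038$, $-0.153$, $0.115$,
$-0.155$, and $0.385$.  For $d_R$, $q=0.077$ in the minimal model and
$q=-0.308$ in the model with quark doublets.

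\head{Bounds on $SU(2)_R$}
The dilepton rate of a narrow $Z'$ is a combination, with positive
coefficients depending only on its mass and the collider energy, of
$c_{u}$ and $c_d$ \cite{cddt}.  Here $c_u=g'^2(q_{u_L}^2+q_{u_R}^2)B_{ee}$,
and similarly for $c_d$, where $B_{ee}$ is the branching fraction to $e^+e^-$.
Counting only decays to SM fermions, which can only overestimate $B_{ee}$, we
find
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\Gamma/M$ & $B_{ee}$ & $10^3c_u$ & $10^3c_d$ \\
\hline
Minimal model & 0.6\% & 0.084 & 2.2 & 0.64 \\
Model with quark doublets & 1.7\% & 0.030 & 0.77 & 3.0 \\
Sequential SM $Z'$ & 3.0\% & 0.031 & 2.5 & 3.2 \\
\hline
\end{tabular}
\end{center}
Both models give a smaller rate than the sequential $Z'$, for which the Run~2
limit is 5.15~TeV \cite{cms}.  Run~3 data improve the expected sensitivity to
the cross section by 25--50\% \cite{atlas}.  We have not recast these
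searches, and simply choose $M_{Z'}=7$~TeV.  For example, $v_4=9.8$~TeV and
$v_6=4$~TeV give this mass, together with $M_{W_R}=5.2$~TeV.

\head{Odd $R$ particles}
Besides $n$ and $W_R^\pm$, the odd particles below $v_\sigma$ are $\phi_1^0$,
the charged scalars formed from $\phi_1^\pm$, $\phi_R^\pm$, and
$\Delta_R^\pm$, and either $E^{--}$ or $f$.  The new fermions decay as
$E^{--}\to E^-e^-n$ (or $e^-e^-n$ through mixing) and $f\to d\,e^+n$.  We take
the lightest $n$ to be the lightest odd particle.  It is then absolutely
stable.

The two models differ in the early Universe.  An $SU(2)_R$ sphaleron changes
$B-L$ by $|k|$ units, where $k$ is the sum in Eq.~(\ref{cond}) restricted to
the light doublets.  This is $k=-3$ in the DLRM and $k=6$ for $(f,d)_R$.  In
the minimal model $k=0$, so no sphaleron erases a $B-L$ asymmetry produced by
$\nu_R$ decay \cite{fy}.  We have not computed that asymmetry.

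\head{Dark matter}
We estimate the relic density from annihilation through the $Z'$ resonance,
using the standard freeze-out and narrow-width approximations \cite{gs}.  The
other new particles are assumed heavy enough to be ignored.  The result is
then the same in both models.  Let $r=M_{Z'}/m_n>2$, $z=m_n/T$,
$\beta_n=(1-4/r^2)^{1/2}$, and $g_n^2=g'^2(1-x)^2/4=0.152$.  The partial width
for $Z'\to nn$ is $\Gamma_{nn}=g_n^2M_{Z'}\beta_n^3/24\pi$, which is at most
about 2\% of the total width for the masses used below.  Detailed balance
relates the equilibrium number densities by
$\langle\sigma v\rangle N_n^2=2\Gamma_{nn}N_{Z'}$.  In the nonrelativistic
limit this gives
\be
\langle\sigma v\rangle=C\,z^{3/2}e^{-(r-2)z}, \qquad
C=\frac{g_n^2\,r\,(2\pi r)^{3/2}\beta_n^3}{16\pi m_n^2}.
\ee
The relic density is $\Omega_nh^2=8.76\times10^{-11}~{\rm GeV}^{-2}/
(g_*^{1/2}{\cal J})$, where
\be
{\cal J}=\int_{z_F}^\infty\frac{\langle\sigma v\rangle}{z^2}\,dz
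=C\sqrt{\frac{\pi}{r-2}}\;{\rm erfc}\sqrt{(r-2)z_F}, \qquad
z_F=\ln\frac{0.076\,M_Pm_n\langle\sigma v\rangle}{\sqrt{g_*z_F}} .
\ee
For $M_{Z'}=7$~TeV, $g_*=100$, and $r=2.11$, we find $C=9.1\times10^{-10}$
GeV$^{-2}$, $z_F=26.7$, and ${\cal J}=7.4\times10^{-11}$ GeV$^{-2}$.  Hence
\be
m_n\simeq3.3~{\rm TeV}, \qquad \Omega_nh^2\simeq0.12 .
\ee
For $r=2.05$ and $r=2.15$, the same formulas give $0.04$ and $0.25$.  An error
of 30\% in this estimate would thus move the required $m_n$ by only about 1\%.
The scotino mass must lie about 5\% below $M_{Z'}/2$, which is a mild tuning.

Being a Majorana fermion, $n$ has only an axial coupling to the $Z'$.  The
resulting spin-dependent cross section on a nucleon is
\be
\sigma_{SD}=\frac{12m_N^2}{\pi}\bigg[\frac{g'^2(1-x)}{8M_{Z'}^2}
\sum_{a=u,d,s}(q_{a_R}-q_{a_L})\Delta_a\bigg]^2 .
\ee
With the neutron spin fractions $\Delta_{u,d,s}=(-0.43,\,0.84,\,-0.09)$, this
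is about $10^{-46}$~cm$^2$ in both models, several orders of magnitude below
the LZ limit \cite{lz}.  If the 125~GeV Higgs boson contains a component
$\theta$ of $\sqrt2\,{\rm Re}\,\Delta_R^0$, there is also the spin-independent
cross section
\be
\sigma_{SI}=\frac{m_N^2}{\pi}\bigg[\frac{m_n\theta}{\sqrt2v_6}\,
\frac{0.3\,m_N}{(246~{\rm GeV})\,m_H^2}\bigg]^2
\simeq2\times10^{-43}\,\theta^2~{\rm cm}^2 .
\ee
The LZ limit at this mass is about $10^{-46}$~cm$^2$.  It is satisfied for
$\theta\lesssim10^{-2}$, where $\theta$ is of order $v_3/v_6$ times a free
ratio of quartic couplings.

\head{Conclusion}
Whether the parity of a dark left-right model can be exact is decided by one
integer, the total charge $K$ of the even members of its $SU(2)_R$ doublets.
For the original model $K$ is odd, and no exact symmetry stabilizes its
Majorana scotino.  Pairing $d_R$ instead of $u_R$ with an exotic quark removes
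the obstruction without adding any light fermion.  The most economical
solution has no exotic quarks at all.  Its new fermions are three scotinos,
three right-handed neutrinos, and one singly and one doubly charged Dirac
lepton.  In both models the stability of dark matter follows from gauge
invariance alone.

\begin{thebibliography}{99}
\bibitem{alrm} E.~Ma, Phys. Rev. D {\bf 36}, 274 (1987); K.~S.~Babu, X.-G.~He,
and E.~Ma, Phys. Rev. D {\bf 36}, 878 (1987).
\bibitem{klm} S.~Khalil, H.-S.~Lee, and E.~Ma, Phys. Rev. D {\bf 79}, 041701
(2009), arXiv:0901.0981.
\bibitem{klm2} S.~Khalil, H.-S.~Lee, and E.~Ma, Phys. Rev. D {\bf 81}, 051702
(2010), arXiv:1002.0692.
\bibitem{frank} M.~Frank, B.~Fuks, and \"O.~\"Ozdal, arXiv:1911.12883;
M.~Frank {\it et al.}, arXiv:2211.04286.
\bibitem{kw} L.~M.~Krauss and F.~Wilczek, Phys. Rev. Lett. {\bf 62}, 1221
(1989).
\bibitem{martin} S.~P.~Martin, Phys. Rev. D {\bf 46}, R2769 (1992).
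\bibitem{kmppz} C.~Kownacki, E.~Ma, N.~Pollard, O.~Popov, and M.~Zakeri,
Eur. Phys. J. C {\bf 78}, 148 (2018), arXiv:1706.06501.
\bibitem{dh} P.~V.~Dong and D.~T.~Huong, arXiv:1610.02642.
\bibitem{merabet} C.~Merabet, N.~Baouche, A.~Ahriche, P.~V.~Dong, N.~H.~Thao,
and V.~Q.~Tran, arXiv:2612.11475.
\bibitem{ir} L.~E.~Ib\'a\~nez and G.~G.~Ross, Phys. Lett. B {\bf 260}, 291
(1991); T.~Banks and M.~Dine, Phys. Rev. D {\bf 45}, 1424 (1992).
\bibitem{variants} E.~Ma, Phys. Rev. D {\bf 79}, 117701 (2009),
arXiv:0904.1378, Eqs.~(9) and (10).
\bibitem{witten} E.~Witten, Phys. Lett. B {\bf 117}, 324 (1982).
\bibitem{thooft} G.~'t~Hooft, Phys. Rev. Lett. {\bf 37}, 8 (1976).
\bibitem{cep} C.~D.~Carone, J.~Erlich, and R.~Primulando, arXiv:1008.0642.
\bibitem{gw} S.~L.~Glashow and S.~Weinberg, Phys. Rev. D {\bf 15}, 1958
(1977).
\bibitem{dfw} M.~Duerr, P.~Fileviez P\'erez, and M.~B.~Wise, Phys. Rev. Lett.
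{\bf 110}, 231801 (2013).
\bibitem{cddt} M.~Carena, A.~Daleo, B.~A.~Dobrescu, and T.~M.~P.~Tait,
Phys. Rev. D {\bf 70}, 093009 (2004).
\bibitem{cms} CMS Collaboration, JHEP {\bf 07}, 208 (2021), arXiv:2103.02708.
\bibitem{atlas} ATLAS Collaboration, arXiv:2607.28334; see also
arXiv:2612.24851.
\bibitem{fy} M.~Fukugita and T.~Yanagida, Phys. Lett. B {\bf 174}, 45 (1986).
\bibitem{gs} K.~Griest and D.~Seckel, Phys. Rev. D {\bf 43}, 3191 (1991);
P.~Gondolo and G.~Gelmini, Nucl. Phys. B {\bf 360}, 145 (1991).
\bibitem{lz} J.~Aalbers {\it et al.} (LZ Collaboration), arXiv:2410.17036.
\end{thebibliography}

\end{document}
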